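# MINIJET TRANSVERSE ENERGY IN A RAPIDITY WINDOW: RESUMMATION TO ALL ORDERS IN HADRON AND NUCLEAR COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spectrum of transverse energy deposited by minijets in a rapidity window of width $\Delta$ is known at next-to-leading order (NLO). We derive a factorization formula for its terms of order $\Delta$ and $\Delta^2$, valid to all orders in $\alpha_s$, and resum the logarithms of $\Delta$ in both. The next-to-leading logarithmic (NLL) result is explicit and fixes every logarithm of these terms at order $\alpha_s^4$. At this accuracy the first term is the inclusive jet spectrum with radius $R=2\Delta/e$. At the next order (NNLL) linearly polarized gluons contribute, and the two-loop boundary condition reduces to a known function and one convergent integral. For the dispersion of transverse energy in nuclear collisions this boundary condition is obtained in closed form.

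## 1 Introduction

The transverse energy of semihard partons is a basic perturbative input for the initial state of a nuclear collision [1]. Leonidov and Ostrovsky [2] computed its spectrum in a unit rapidity window at NLO and found K-factors close to 2. They concluded that an all-order treatment would probably be needed, and left its construction open.

Eskola and Tuominen [3] computed the mean energy at NLO with a cutoff on the whole event. This is the accuracy used in the EKRT model [4], whose three-dimensional version uses leading-order cross sections with a fitted K-factor [5]. To our knowledge the spectrum has not been obtained beyond NLO. Existing transverse energy resummations, such as [6], concern a small energy accompanying a much harder process.

The closest all-order results are those for jets of small radius [7, 8, 9] and for energy correlators at small angles [10, 11], both now known at NNLL. They descend from the jet calculus [12]. Anomalous scaling of multiplicity moments in small cells is also well known [13]. We use the methods of [8, 10, 11] throughout.

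A rapidity window differs from a small cone in two ways. It is narrow in one direction only, so it can catch two separate jets. This gives a correction linear in $\Delta$, which at $\Delta=1$ can exceed the leading term. It is also anisotropic around a jet, so it is sensitive to gluon polarization. In this paper we treat both effects to all orders.

The second section derives the factorization formula for hadron collisions, computes its ingredients and resums the logarithms. The third applies it to nuclear collisions in the Glauber model. The last describes what has been gained and what remains to be computed.

## 2 Resummed minijet transverse energy production in hadron collisions

We work with massless partons at leading twist. Transverse momenta are denoted by $p$, and we set $a=\alpha_s/2\pi$ and $\beta_0=(11C_A-2n_f)/3$. The observable of [2] is

$$E=\sum_k p_k\,\Theta\big(|y_k-y_0|<\Delta/2\big),\qquad \sigma[F]=\int dE\,F(E)\frac{d\sigma}{dE},\tag{1}$$

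where $F$ is a smooth test function vanishing near $E=0$. All estimates below hold order by order in $a$ and up to powers of logarithms.

Let $\tau_p$ shift the argument of $F$ by $p$. To a nonempty set $S$ of particles we assign the weight $F_S=\prod_{k\in S}(\tau_{p_k}-1)F(0)$. For example,

$$F_k=F(p_k),\qquad F_{kl}=F(p_k+p_l)-F(p_k)-F(p_l).$$

For $F=E^N$ these are the weights of [11]. Expanding $\prod_k[1+(\tau_{p_k}-1)]$ gives, in every event,

$$F(E)=\sum_{S\subset\,{\rm window}}F_S.\tag{2}$$

The weight $F_S$ vanishes linearly when a member of $S$ becomes soft. Also,

$$\tau_{p+p'}-1=(\tau_p-1)+(\tau_{p'}-1)+(\tau_p-1)(\tau_{p'}-1).$$

The sum (2) therefore stays soft and collinear safe if each term is multiplied by a function of the set of directions in $S$.

### Factorization formula

Let $H_i(p)=d\hat\sigma_i/dp\,dy$ be the $\overline{\rm MS}$ coefficient for inclusive one-hadron production at $y=y_0$, with the parton distributions included. Let $H_{ij}(p_1,p_2,\phi)$ be the coefficient for ordered pairs. It is differential in both transverse momenta, both rapidities and the relative azimuth $\phi$, and is taken at $y_1=y_2=y_0$. These coefficients are known at NLO [14, 15], and one- and two-hadron cross sections have been computed at NNLO [16].

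The index $i$ runs over quarks, gluons and one more value, "lin". Here $H_{\rm lin}$ is the difference between the cross sections for gluons polarized along the rapidity direction and along the azimuthal direction.

Since $H_{ij}\sim\phi^{-2}$ at small $\phi$, we use its Hadamard finite part,

$$\bar H_{ij}={\rm Pf}\int_{-\pi}^{\pi}d\phi\,H_{ij}.\tag{3}$$

That is, we integrate over $|\phi|>\varepsilon$, drop the terms $\varepsilon^{-1}\ln^k\varepsilon$, and let $\varepsilon\to0$.

The *window function* $W_i$ is defined from the renormalized collinear matrix element $\langle\dots\rangle_i$ of a parton with momentum $p$, the one that also defines fragmentation functions. Let $E(Y)$ be the energy in an infinite strip of width $\Delta$ centred at $Y$ in the plane of relative angles. Then

$$\int dz\,W_i(z,zp\Delta)F(zp)=\int\frac{dY}{\Delta}\langle F(E(Y))\rangle_i=\Big\langle\sum_SF_S\Big(1-\frac{w_S}{\Delta}\Big)_+\Big\rangle_i .\tag{4}$$

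Here $w_S$ is the rapidity range of $S$, and $(x)_+=\max(x,0)$. The second equality follows from (2), because $S$ fits in the strip for an interval of $Y$ of length $(\Delta-w_S)_+$. Boost invariance along the parton direction leaves $p\Delta$ as the only physical scale. The two gluon polarizations give $W_g\pm W_{\rm lin}$. The other elements of the polarization matrix drop out because the strip is symmetric under reflections.

The main result is

$$\frac{d\sigma}{dE}=\Delta\,\rho_1(E)+\frac{\Delta^2}{2}\int dE_1dE_2\,\rho_2(E_1,E_2)\big[\delta(E-E_1-E_2)-\delta(E-E_1)-\delta(E-E_2)\big]+O(\Delta^3),\tag{5}$$

where

$$\begin{aligned}\rho_1(E)&=\sum_i\int\frac{dz}{z}\,H_i(E/z)\,W_i(z,E\Delta),\\ \rho_2(E_1,E_2)&=\sum_{ij}\int\frac{dz_1}{z_1}\frac{dz_2}{z_2}\,\bar H_{ij}\Big(\frac{E_1}{z_1},\frac{E_2}{z_2}\Big)W_i(z_1,E_1\Delta)\,W_j(z_2,E_2\Delta).\end{aligned}\tag{6}$$

The same function $W$ enters both terms.

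### Derivation

We use two standard inputs, which also underlie [8, 10, 16] and which we do not reprove.

1. Suppose the measured particles form $k$ narrow groups, separated from each other and from the beams. At leading power the cross section is the $k$-parton inclusive coefficient times one collinear matrix element per group [17].
2. Corrections come in integer powers of the angles within a group. Each power carries one vector index transverse to the axis of the group.

Let $D(S)\in[0,\pi]$ be the largest azimuthal separation in $S$. Inserting $\delta(D-D(S))$ into (2) gives $\sigma[F]=\int_0^\pi dD\,h(D)$, where $h$ is an infrared safe distribution. We expand $h$ in two overlapping regions, as in [18]. Soft radiation needs no region of its own. Particles outside $S$ are summed over without restriction, and soft members of $S$ are suppressed by $F_S$.

*Region $D\ll1$.* Here $S$ is a single narrow group. Input 1 gives an approximation $h_1$, equal to $\Delta H_i$ convolved with (4) with $\delta(D-D(S))$ inserted. Hence

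$$\int_0^\infty dD\,h_1=\Delta\int dE\,F\rho_1.$$

By input 2, the first correction is odd under a rotation by $\pi$ about the axis of the group. So is the linear term in the expansion of $H_i$ about $y_0$. This rotation, combined with reflecting the position of the axis in the centre of the window, leaves the measurement unchanged. The first correction therefore vanishes, and the relative error is $O(D^2+\Delta^2)$.

*Region $D\gg\Delta$.* Here $S$ consists of $k\ge2$ groups of size $O(\Delta)$, each with its axis within $O(\Delta)$ of $y_0$. The inclusive coefficients are smooth in the rapidities, because momentum conservation along the beam is absorbed by the integrals over parton distributions. Thus $k$ groups contribute $O(\Delta^k)$.

For two groups, depositing $E_1$ and $E_2$, we sum over all $S$ that meet both. By (2),

$$\sum F_S=F(E_1+E_2)-F(E_1)-F(E_2).$$

Each of the two rapidity integrals gives $\Delta W$ by (4). The resulting approximation $h_2$ is the second term of (5), tested with $F$, with the integral (3) left undone and $D=|\phi|$. Its relative error is $O(\Delta/D)$, since $D$ is the only other angle in the problem. The back-to-back singularities at $D=\pi$ are integrated with a smooth weight and cancel as usual.

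*Overlap.* For $\Delta\ll D\ll1$ both approximations reduce to

$$h_{12}=\frac{\Delta^2}{D^2}\times(\text{polynomial in }\ln D).$$

The remainder $h-h_1-h_2+h_{12}$ contains only terms suppressed in both expansions. It is of order

$$\frac{\Delta^2}{D^2}\cdot D^2\cdot\frac{\Delta}{D}=\frac{\Delta^3}{D},$$

so its integral over $D>\Delta$ is $O(\Delta^3)$. The range $D\lesssim\Delta$ also gives $O(\Delta^3)$, because there $h-h_1$ is a relative $O(\Delta^2)$ correction and $h_2-h_{12}=O(\Delta^2)$. Finally, $h_1-h_{12}=O(\Delta^3/D^3)$ for $D>\pi$. Therefore

$$\sigma[F]=\int_0^\infty dD\,h_1+\Big[\int_0^\pi dD\,(h_2-h_{12})-\int_\pi^\infty dD\,h_{12}\Big]+O(\Delta^3).\tag{7}$$

The bracket is exactly ${\rm Pf}\int_0^\pi dD\,h_2$, which gives (5).

### Two checks

In a three-parton matrix element, the collinear pole of a pair is $1/(\cosh y-\cos\phi)$, where $y$ and $\phi$ are the separations. Take an arbitrary harmonic $\cos m\phi$ in the numerator and remove a small disc $y^2+\phi^2<\theta_0^2$.

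For $|y|>\theta_0$ the azimuthal average in the integral below is $e^{-m|y|}/(2\sinh|y|)$. For $|y|<\theta_0$ it tends to $\arcsin(|y|/\theta_0)/(\pi|y|)$, which contributes $\Delta\ln2$. As $\theta_0\to0$,

$$\int_{-\Delta}^{\Delta}dy\,(\Delta-|y|)\int\frac{d\phi}{2\pi}\frac{\cos m\phi}{2(\cosh y-\cos\phi)}=\Delta\ln\frac{2\Delta}{e\theta_0}-\frac m2\Delta^2+\frac{3m^2-1}{36}\Delta^3+\dots\tag{8}$$

The first term is the collinear integral with the radius found below. The second agrees with (5), since

$${\rm Pf}\int\frac{d\phi}{2\pi}\frac{\cos m\phi}{2(1-\cos\phi)}=-\frac m2 .$$

To see the size of the terms, consider Born gluon scattering with $xg(x)\propto1/x$ and fixed coupling. The spectrum falls as $E^{-5}$, close to the RHIC exponent 4.9 of [2]. The distribution in $\eta=y_1-y_2$ is

$$g(\eta)=c^{-1}(1-c^{-1})^3,\qquad c=2+2\cosh\eta.$$

Using $\int d\eta\,c^{-k}=B(k,k)$, the exact Born spectrum is proportional to

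$$\frac{83}{140}\Delta+\frac{2^4-2}{2}\int_{-\Delta}^{\Delta}d\eta\,(\Delta-|\eta|)\,g(\eta).$$

Formula (5) replaces $g(\eta)$ by $g(0)=27/256$, giving $0.593\,\Delta+0.738\,\Delta^2$. For $|\eta|\le1$ we have $0.966<g(\eta)/g(0)\le1$. So at $\Delta=1$ the two terms reproduce this Born spectrum to better than 2%, while the first alone gives less than half of it.

### The window function at one loop

Take two partons at relative angle $\theta$, oriented at an angle $\chi$ to the rapidity axis. Their rapidity range is $w=\theta|\cos\chi|$. Since $(1-w/\Delta)_+=\int_0^1du\,\Theta(w<u\Delta)$, averaging over the orientation gives

$$\overline{(1-w/\Delta)_+}=\overline{\Theta(\theta<r\Delta)},\qquad r=\frac{u}{|\cos\chi|},\tag{9}$$

with $u$ uniform on $[0,1]$. On two partons, the window therefore acts as a jet algorithm with a random radius $r\Delta$. From $\ln|2\cos\chi|=\cos2\chi-\frac12\cos4\chi+\dots$ we find

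$$\overline{\ln(r\Delta)}=\ln R,\qquad R=\frac{2\Delta}{e},\qquad {\rm Var}(\ln r)=1+\frac{\pi^2}{12}.\tag{10}$$

Put $v=z(1-z)$. In $4-2\epsilon$ dimensions the splitting functions, summed over the observed daughter, are $\mathcal P_i-\epsilon\mathcal Q_i$ with

$$\mathcal P_q=C_F\Big(\frac2v-3\Big),\quad \mathcal Q_q=C_F,\qquad \mathcal P_g=2C_A\Big(\frac1v-2+v\Big)+n_f(1-2v),\quad \mathcal Q_g=2n_fv.$$

The one-particle terms of (4) are scaleless. The pair term is

$$\frac a2\,\frac{(e^{\gamma_E}\mu^2)^\epsilon}{\Gamma(1-\epsilon)}\int_0^1dz\,F_{12}\,\frac{\mathcal P_i-\epsilon\mathcal Q_i}{(vp)^{2\epsilon}}\Big(-\frac1\epsilon\Big)\overline{(r\Delta)^{-2\epsilon}} .$$

After subtracting the pole,

$$\int dz\,W_iF=F(p)+\frac a2\int_0^1dz\,F_{12}\Big[\mathcal P_i\ln\frac{v^2p^2R^2}{\mu^2}+\mathcal Q_i\Big].\tag{11}$$

This is the one-loop inclusive jet function [7] at radius $R$. For $F=E^2$ the constants at $\mu=pR$ are $-\frac{37}{6}C_F$ and $-\frac{449}{75}C_A-\frac{7}{25}n_f$, in agreement with [10].

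Define $W_i(N)=\int_0^1dz\,z^NW_i$ at fixed $E$, for $N>1$. By the symmetry $z\leftrightarrow1-z$, we may replace $\frac12F_{12}$ in (11) by $zF(p)-F(zp)$. The deposited energy is $p$ in the first term and $zp$ in the second. This gives

$$W_i(N)=1+a\Big[\gamma_i(N)\ln\frac{E^2R^2}{\mu^2}+w_{1,i}(N)\Big],$$

$$\gamma_i=\int_0^1dz\,(z-z^N)\mathcal P_i,\qquad w_{1,i}=\int_0^1dz\,\Big\{(z-z^N)\big[2\mathcal P_i\ln(1-z)+\mathcal Q_i\big]+2z\mathcal P_i\ln z\Big\}.\tag{12}$$

For a gluon polarized along the rapidity direction, $\mathcal P_g$ acquires the extra term $2(C_A-n_f)v\cos2\chi$ [19]. It has no pole, and its angular integral is $2\,\overline{\cos2\chi\,\ln r}=-1$. Hence

$$W_{\rm lin}(N)=-a\,(C_A-n_f)\Big[\frac16-\frac{2}{(N+2)(N+3)}\Big].\tag{13}$$

Four-parton tree amplitudes vanish unless two helicities are positive and two negative, with all partons outgoing. They cannot interfere with a single helicity flipped, so coefficients with exactly one index "lin" vanish at Born level. Thus $H_{\rm lin}W_{\rm lin}$ and $\bar H_{\rm lin,lin}W_{\rm lin}W_{\rm lin}$ both start at relative order $a^2$.

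| $N$ | $\gamma_q$ | $\gamma_g$ | $-W_{\rm lin}/[a(C_A-n_f)]$ |
|---|---|---|---|
| 2 | $\frac32C_F$ | $\frac75C_A+\frac1{10}n_f$ | $\frac1{15}$ |
| 3 | $\frac94C_F$ | $\frac{21}{10}C_A+\frac3{20}n_f$ | $\frac1{10}$ |
| 4 | $\frac{83}{30}C_F$ | $\frac{181}{70}C_A+\frac{19}{105}n_f$ | $\frac5{42}$ |

**Table 1.** One-loop coefficients of the window function.

A spectrum $E^{-N-1}$ selects the moment $N$, so the fits of [2] correspond to $N\approx3.2$ at the LHC and $N\approx3.9$ at RHIC. The NLO K-factor of $\rho_1$ changes by $\alpha_s\gamma_i/\pi$ per unit of $\ln\Delta$. For gluons with $N=4$, $n_f=4$ and $\alpha_s=0.2$, this slope is $0.54$. A K-factor found at $\Delta=1$ therefore does not carry over to other windows, and the NLO spectrum turns negative for small enough $\Delta$.

### Resummation

The ultraviolet counterterm of the collinear matrix element is a convolution in the momentum of the parent at fixed final state. It does not depend on the measurement and does not change $E$. At fixed $E$, the function $W$ therefore evolves as a fragmentation function. For jets the equivalent statement is derived in [8].

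Write $W=(W_q,W_g)$ and $\mathbf 1=(1,1)$. Let $P=aP_0+a^2P_1+a^3P_2+\dots$ be the $z^N$ moments of the singlet timelike kernels, known to three loops [20]. Then

$$W(N,\mu)=\big[\mathbf 1+a_0w_1+a_0^2w_2+\dots\big]\,U(\mu),\qquad \frac{dU}{d\ln\mu^2}=UP,\qquad U(ER)=1,\tag{14}$$

where $a_0=a(ER)$. At leading logarithmic accuracy, $U=(a_0/a)^{2P_0/\beta_0}$. The relation $\mathbf 1P_0=-(\gamma_q,\gamma_g)$ checks (12). The function $W_{\rm lin}$ evolves separately, from the value (13) at $\mu=ER$, with the kernel $2C_Az/(1-z)_++\frac12\beta_0\delta(1-z)$ [21].

We take $\mu\sim E$ in (6) and truncate the product of boundary values and hard coefficients at the required order. With $w_1$, $P_0$, $P_1$, the two-loop coupling and the NLO coefficients, this sums all terms

$$\alpha_s^{2+n}\ln^n\Delta\qquad\text{and}\qquad\alpha_s^{3+n}\ln^n\Delta$$

in both $\rho_1$ and $\rho_2$. At this accuracy, $\rho_1$ is the resummed inclusive jet spectrum $d\sigma/dp\,dy$ at $R=2\Delta/e$.

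With $\ell=\ln(\mu^2/E^2R^2)$, the order $a^2$ term of (14) is

$$W^{(2)}=\frac{\ell^2}{2}\kappa+\ell\Big[\mathbf 1P_1+w_1\Big(P_0+\frac{\beta_0}{2}\Big)\Big]+w_2,\qquad \kappa=\mathbf 1P_0\Big(P_0+\frac{\beta_0}{2}\Big).\tag{15}$$

Inserting (12) and (15) into (6) gives every logarithm of $\Delta$ in the two terms of (5) at order $\alpha_s^4$, using only NLO hard coefficients. The full NLO dependence on $\Delta$ is kept by the usual matching,

$$d\sigma=d\sigma_{\rm NLO}+d\sigma_{\rm res}-d\sigma_{\rm res}\big|_{\text{through }\alpha_s^3}.\tag{16}$$

### The window function at two loops

NNLL accuracy requires $w_2$. We obtain it by comparison with a known observable, a device used for instance in [22].

Let $J_i$ be the inclusive jet function of the anti-$k_t$ algorithm [23]. It has the expansion (14), with the same $w_1$ and a two-loop constant $j_2$. That constant has been determined numerically: it is the $a^2$ term of Eq. (2.7) of [9], evaluated at $\mu=ER$.

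By (9), the window measurement and the jet measurement averaged over $r$ coincide on one- and two-parton states. This holds in any dimension if the corresponding distribution of $\chi$ is used. Virtual terms and counterterms therefore cancel in the difference, which comes only from three partons at tree level. Averaging (15) over $r$ replaces $\ell^2$ by $\ell^2+4\,{\rm Var}(\ln r)$, so

$$w_2=j_2+\Big(2+\frac{\pi^2}{6}\Big)\kappa+X,\tag{17}$$

where $X$ is the three-parton difference.

To compute $X$, order the partons as $z_1>z_2>z_3$ and let $\theta_{mn}$ be their relative angles. Set

$$t=\min\Big(\theta_{12},\ \theta_{13},\ \frac{z_1}{z_2}\theta_{23}\Big),\qquad t_0=\min(\theta_{23},t),\qquad t_1=\max(t,\theta').$$

Here $(kl)$ denotes the pair that attains $t$, and $\theta'$ is the angle between its total momentum and the third parton.

For a jet radius $R'<t$, parton 1 forms a jet alone, and partons 2 and 3 merge if $R'>\theta_{23}$. For $R'>t$, the pair $(kl)$ merges first, and the third parton joins it if $R'>\theta'$. The sum of $F$ over jets is thus

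$$\sum_mF_m+F_{23}\Theta(t_0<R'<t)+F_{kl}\Theta(t<R'<t_1)+\Big(\sum_{m<n}F_{mn}+F_{123}\Big)\Theta(R'>t_1).$$

Now rescale all angles by $\lambda$ and integrate with the scale-invariant measure $d\lambda/\lambda$ from a small $\lambda_0$. A step $\Theta(\lambda t<r\Delta)$ gives $\ln(R/t\lambda_0)$ on average. A set $S$ in (4) gives $\ln(R/M_S\lambda_0)$, where $\ln M_S=\overline{\ln2w_S}$.

For a pair, $M_S=\theta_{mn}$. For the triangle, let the sides be $b_n$ and the opposite angles $A_n$. A line through vertex $n$ crosses the interior when its angle $\psi$ to side $b_n$ lies between $A_m$ and $\pi-A_{m'}$, where $m$ and $m'$ are the other two vertices. The width of the triangle across that line is $b_n\sin\psi$. These three ranges cover every orientation once. With the Clausen function ${\rm Cl}_2(2x)=-2\int_0^xd\psi\,\ln(2\sin\psi)$, we get

$$\ln M_{123}=\frac1\pi\sum_{n=1}^3\big[A_n\ln b_n+{\rm Cl}_2(2A_n)\big].\tag{18}$$

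A similar expression is known from the Cassaigne–Maillot formula for Mahler measures [24].

In the difference of the two measurements, $R$ and $\lambda_0$ cancel, leaving

$$K=F_{23}\ln\frac{t_0}{t}+F_{kl}\ln\frac{t}{t_1}+\sum_{m<n}F_{mn}\ln\frac{t_1}{\theta_{mn}}+F_{123}\ln\frac{t_1}{M_{123}}.\tag{19}$$

The probability of a triple splitting is

$$\frac{a^2}{\pi^2}\,dz_1dz_2\,d^2\theta_{12}\,d^2\theta_{13}\,\frac{z_1z_2z_3\,\langle\hat P\rangle}{\big(\sum_{m<n}z_mz_n\theta_{mn}^2\big)^2},$$

where $\langle\hat P\rangle$ are the spin-averaged functions of [19], with $s_{mn}\propto z_mz_n\theta_{mn}^2$. Place the partons at the points $0,1,\zeta$ of the complex plane and take $F(z)=z^N$ in (19). Then

$$X_i(N)=\frac2\pi\sum_{f_1f_2f_3}\int_{z_1>z_2>z_3}dz_1dz_2\int d^2\zeta\;\frac{z_1z_2z_3\,\langle\hat P_{i\to f_1f_2f_3}\rangle\,K}{\big(z_1z_2+z_1z_3|\zeta|^2+z_2z_3|1-\zeta|^2\big)^2},\tag{20}$$

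where $z_3=1-z_1-z_2$ and the sum is over flavour assignments.

This integral converges in four dimensions. Without $K$, its soft and collinear singularities are at most logarithmic, and $K$ vanishes in each limit as a power times logarithms:

- When two partons become collinear, the logarithms of their small angle cancel in (19). Both $t_1$ and $M_{123}$ tend to the remaining angle.
- When $z_3\to0$, only $F_{12}$ survives. Its coefficient vanishes because either $(kl)=(12)$ or $t_1\to\theta_{12}$.
- When $z_2$ and $z_3$ both tend to zero, all the weights in (19) vanish.

Equations (13) and (17)–(20) specify the boundary conditions needed at NNLL.

## 3 Resummed transverse energy production in nuclear collisions

We adopt the independent-collision model of [1, 2], with the overlap function $T_{AB}(b)$ normalized to $AB$. Multiplying the generating functions of the $AB$ nucleon pairs gives

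$$\langle e^{-sE}\rangle_{AB}=\Big(1-\frac{T_{AB}}{AB}\,\sigma[1-e^{-sE}]\Big)^{AB}.\tag{21}$$

Inserting (5) resums the whole distribution at fixed impact parameter, with no Gaussian approximation. Its mean and dispersion are

$$\langle E\rangle_{AB}=T_{AB}\,\sigma[E],\qquad D_{AB}=T_{AB}\,\sigma[E^2]-\frac{\langle E\rangle_{AB}^2}{AB}.$$

An infrared cutoff is needed, and the dependence on $\Delta$ differs between the two cutoffs in use.

In [2] the energy in the window must exceed $E_0$. For a power spectrum and fixed coupling, $\rho_1$ is then multiplied by a factor independent of $E$. At leading power all moments change in the same ratio, in line with the nearly unchanged shape reported there. With this cutoff even the mean is not proportional to $\Delta$.

In [3] the total transverse momentum of the event must exceed $2p_0$. This cut is insensitive to collinear splitting, so it only modifies $H_i$ and $H_{ij}$. (At high orders it may obstruct their expression through parton distributions [25], which is a separate question from the dependence on $\Delta$.) We use this cutoff from here on.

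For $F=E$, only single particles contribute to (4). At fixed $p$, the first moment of $W$ is therefore 1 for quarks and gluons and 0 for "lin". For $F=E^2$, the two-group weight is $2E_1E_2$, so the same sum rule applies to each factor in $\rho_2$. To all orders,

$$\begin{aligned}\sigma[E]&=\Delta\sum_{i\ne{\rm lin}}\int dp\,p\,H_i+O(\Delta^3),\\ \sigma[E^2]&=\Delta\sum_i\int dp\,p^2H_i\,V_i(p\Delta)+\Delta^2\sum_{i,j\ne{\rm lin}}\int dp_1dp_2\,p_1p_2\,\bar H_{ij}+O(\Delta^3),\end{aligned}\tag{22}$$

where $V_i=\int dz\,z^2W_i$ at fixed $p$. The mean has no logarithms of $\Delta$, which explains the linearity found numerically in [3]. The $\Delta^2$ term of $\sigma[E^2]$ has none either.

Only single particles and pairs contribute to $V_i$. Equation (9) then gives, to all orders and for $i=q,g$,

$$V_i(p\Delta)=\overline{J_i^{\rm EEC}(p\,r\Delta)},\tag{23}$$

where $J^{\rm EEC}$ is the cumulative jet function of the energy-energy correlator [10]. The function $V$ obeys the same evolution equation,

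$$\frac{dV(p\Delta)}{d\ln\mu^2}=\int_0^1dx\,x^2\,V(xp\Delta)P(x).$$

Let $j_1^i$ and $j_2^i$ be the constants in Eqs. (18), (20), (25) and (26) of [10], which are coefficients of powers of $\alpha_s/4\pi$. Using (10), the boundary value at $\mu=pR$ is

$$V_i=1+\frac a2\,j_1^i+a^2\Big[\frac{j_2^i}{4}+\Big(2+\frac{\pi^2}{6}\Big)\kappa_i\Big].\tag{24}$$

At $N=2$ the kernels are $P_{qq}=-\frac{25}{12}C_F$, $P_{gq}=\frac7{12}C_F$, $2n_fP_{qg}=\frac7{30}n_f$ and $P_{gg}=-\frac75C_A-\frac13n_f$. Equation (15) then gives

$$\kappa_q=C_F\Big(\frac{25}{8}C_F-\frac{107}{30}C_A+\frac{53}{120}n_f\Big),\qquad \kappa_g=\Big(\frac75C_A+\frac{n_f}{10}\Big)\Big(\frac23n_f-\frac{13}{30}C_A\Big)-\frac7{20}C_Fn_f .$$

For $n_f=5$, the values $2\kappa_q=-173/15$ and $2\kappa_g=2167/150$ reproduce the two-loop logarithms in [10]. For $n_f=4$, the constants of [10] are $j_2^q=-219.1$ and $j_2^g=43.7$, so

$$V_q=1-8.22\,a-77.9\,a^2,\qquad V_g=1-19.08\,a+27.0\,a^2,\qquad V_{\rm lin}=\frac{a}{15}.\tag{25}$$

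These are the complete NNLL boundary conditions for the dispersion.

With this cutoff, higher orders change the shape of the nuclear distribution. In the Poisson limit its cumulants are $C_n=T_{AB}\,\sigma[E^n]$. The ratio $C_1C_3/C_2^2$ is independent of $T_{AB}$ and of any constant K-factor. For pure gluon production at fixed coupling, the leading logarithms of the leading power give $C_n\propto\Delta^{1+\alpha_s\gamma_g(n)/\pi}$. By Table 1,

$$\frac{C_1C_3}{C_2^2}\propto\Delta^{-7C_A\alpha_s/(10\pi)}.\tag{26}$$

No constant K-factor can reproduce this dependence.

## 4 Discussion

Equations (5), (12) and (14) extend the minijet transverse energy spectrum from NLO to all orders in $\alpha_s$, at NLL accuracy, for the first two powers of the window width. Every other ingredient of the matched formula (16) is published. The expansion does not require the collision to be near its kinematic threshold. Compared with the factorization for small-radius jets, the new elements are the two-group term with its finite-part coefficient, the polarized gluon term, and the window function itself.

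The derivation rests on the two stated inputs of collinear factorization and has their level of rigour. We have not carried out the convolutions with parton distributions, so we give no new RHIC or LHC cross sections. The resummation matters most for $\Delta<1$, the case relevant to initial conditions resolved in rapidity. The 2% accuracy found at $\Delta=1$ is a Born-level example and does not bound the remainder at higher orders.

Numerical NNLL predictions need two further quantities besides the NNLO hard coefficients. One is the integral (20), which we have not evaluated and which is not needed for the dispersion. The other is the set of lowest-order polarized hard coefficients, which follow from known four- and five-parton amplitudes.

Perturbation theory requires $E\Delta\gg\Lambda_{\rm QCD}$, and this limits how narrow a window can be used at a few GeV. For jets the leading power correction is proportional to $\Lambda_{\rm QCD}/ER$ [26]. The average of $1/r$ in (9) diverges logarithmically, which suggests an extra logarithm in this correction for a window. We have not derived that enhancement. Multiple scattering and saturation are also outside the present treatment.

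## References

[1] K.J. Eskola, K. Kajantie, J. Lindfors, Nucl. Phys. B323 (1989) 37.

[2] A. Leonidov, D. Ostrovsky, hep-ph/9811417.

[3] K.J. Eskola, K. Tuominen, Phys. Lett. B489 (2000) 329; hep-ph/0010319.

[4] H. Niemi, K.J. Eskola, R. Paatelainen, arXiv:1505.02677.

[5] M. Kuha et al., arXiv:2406.17592.

[6] A. Papaefstathiou, J.M. Smillie, B.R. Webber, arXiv:1002.4375; A. Banfi, F.A. Dreyer, P.F. Monni, arXiv:2111.02413.

[7] M. Dasgupta, F. Dreyer, G.P. Salam, G. Soyez, arXiv:1411.5182; Z.-B. Kang, F. Ringer, I. Vitev, arXiv:1606.06732.

[8] K. Lee, I. Moult, X. Zhang, arXiv:2409.19045.

[9] T. Generet, K. Lee, I. Moult, R. Poncelet, X. Zhang, arXiv:2503.21866.

[10] L.J. Dixon, I. Moult, H.X. Zhu, arXiv:1905.01310.

[11] H. Chen, I. Moult, X. Zhang, H.X. Zhu, arXiv:2004.11381; K. Lee, Y. Li, Z. Xu, X. Zhang, arXiv:2606.02714.

[12] K. Konishi, A. Ukawa, G. Veneziano, Nucl. Phys. B157 (1979) 45.

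[13] Yu.L. Dokshitzer, I.M. Dremin, Nucl. Phys. B402 (1993) 139; W. Ochs, J. Wosiek, hep-ph/9412384.

[14] F. Aversa, P. Chiappetta, M. Greco, J.Ph. Guillet, Nucl. Phys. B327 (1989) 105.

[15] J.F. Owens, hep-ph/0110036.

[16] M. Czakon, T. Generet, A. Mitov, R. Poncelet, arXiv:2503.11489.

[17] J.C. Collins, D.E. Soper, G. Sterman, hep-ph/0409313; G.C. Nayak, J.-W. Qiu, G. Sterman, hep-ph/0509021.

[18] M. Beneke, V.A. Smirnov, hep-ph/9711391.

[19] S. Catani, M. Grazzini, hep-ph/9810389.

[20] H. Chen, T.-Z. Yang, H.X. Zhu, Y.J. Zhu, arXiv:2006.10534, and references therein.

[21] X. Artru, M. Mekhfi, Z. Phys. C45 (1990) 669. For gluon polarization in energy correlators see H. Chen, I. Moult, H.X. Zhu, arXiv:2011.02492.

[22] T. Becher, X. Garcia i Tormo, J. Piclum, arXiv:1512.00022.

[23] M. Cacciari, G.P. Salam, G. Soyez, arXiv:0802.1189.

[24] V. Maillot, Mém. Soc. Math. France 80 (2000).

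[25] J.R. Gaunt, arXiv:1405.2080.

[26] M. Dasgupta, L. Magnea, G.P. Salam, arXiv:0712.3014.
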